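\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\FF}{\mathrm{FF}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}

\title{Performance of First-Fit Edge Coloring in Random Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{center}
{\bf Abstract}
\end{center}

The first-fit algorithm colors the edges of a graph one at a time, giving each edge the least positive integer not yet present at either of its endpoints. On a graph with $n$ vertices and maximum degree $\Delta$ it uses at most $2\Delta-1$ colors, and for the worst order of the edges the factor 2 cannot be improved. We show that a uniformly random order does improve it: on every simple graph with $\Delta=\omega(\ln n)$, first-fit uses at most $(5/3+o(1))\Delta$ colors with high probability. Furthermore, in the same range it uses the asymptotically optimal number $(1+o(1))\Delta$ on complete graphs, balanced complete bipartite graphs, random and pseudorandom graphs, and all graphs of degeneracy $o(\Delta)$.

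\section{Introduction}

Many algorithms have been proposed for coloring the edges of a graph as they arrive. The simplest is the greedy algorithm \textit{first-fit}: the colors are the positive integers, and an arriving edge $uv$ receives the least color which no earlier edge at $u$ or $v$ has received. If the graph has $n$ vertices and maximum degree $\Delta$, then at least $\Delta$ colors are needed, and first-fit uses at most $2\Delta-1$. Bar-Noy, Motwani, and Naor \cite{BMN} showed that no online algorithm can guarantee fewer than $2\Delta-1$ when $n$ is sufficiently large in terms of $\Delta$, and conjectured that some online algorithm achieves $(1+o(1))\Delta$ when $\Delta=\omega(\ln n)$. Large degrees alone do not help first-fit. Indeed, take an ordered graph of maximum degree $k$ on which it uses $2k-1$ colors, replace each vertex by $m$ vertices, and replace each edge by a copy of $K_{m,m}$ presented one perfect matching at a time; first-fit then uses $(2-1/k)\Delta$ colors.

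Several results concern the model in which the edges of a fixed graph arrive in uniformly random order. Aggarwal, Motwani, Shah, and Zhu \cite{AMSZ} gave an algorithm which uses $(1+o(1))\Delta$ colors on multigraphs with $\Delta=\omega(n^2)$. Bahmani, Mehta, and Motwani \cite{BMM} pointed out that for simple graphs the worst-case factor 2 of the greedy algorithm was still the best guarantee proved in this model, and designed an algorithm which uses $1.43\Delta$ colors when $\Delta=\omega(\ln n)$. Bhattacharya, Grandoni, and Wajc \cite{BGW} reached $(1+o(1))\Delta$ with the nibble method, and showed that for small $\Delta$ the barrier $2\Delta-1$ persists in random order. Blikstad, Svensson, Vintan, and Wajc have since obtained $(1+o(1))\Delta$ for arbitrary orders \cite{BSVW1,BSVW2}.

The closest result to ours is due to Dudeja, Goswami, and Saks \cite{DGS}. They proved that, for $\Delta=\omega(\ln n)$ and a random order, it suffices to fix a palette of $(1+\eps)\Delta$ colors in advance and give each edge a uniformly random available color. All of these results replace first-fit by another algorithm, which leaves the question of whether first-fit itself beats the factor 2 in random order. First-fit \textit{vertex} coloring in random order has been studied recently \cite{BGLP,YXWZL}, but for edge coloring we know of no earlier bound of the form $(2-c)\Delta$. Our main result answers the question.

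All graphs below are simple. Let $\FF(G)$ be the number of colors used by first-fit when the edges of $G$ arrive in uniformly random order. For vertex sets $P$ and $U$, let $e(P)$ be the number of edges inside $P$, and let $e(P,U)$ be the number of ordered pairs $(v,u)\in P\times U$ such that $vu$ is an edge. Call $U$ a \textit{leave} if it is the set of vertices missed by some matching. We say that $G$ is \textit{$\delta$-uniform} if, for every set $P$ and every leave $U$,
\begin{equation}\label{uniform}
e(P,U)\ge \frac{\Delta|P||U|}{n}-\delta\Delta n
\qquad\text{and}\qquad
e(P,P)\le\Big(\frac{|P|}{n}+\delta\Big)\Delta|P|.
\end{equation}

\begin{thm}\label{main}
For every $\eps>0$ there are $\delta>0$ and $C$ such that, for every graph $G$ with $n\ge2$ vertices and maximum degree $\Delta\ge C\ln n$, each of the following holds with probability at least $1-1/n$.
\begin{enumerate}
\item $\FF(G)\le(5/3+\eps)\Delta$.
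\item If $e(P)\le\delta\Delta|P|$ for every vertex set $P$, then $\FF(G)\le(1+\eps)\Delta$.
\item If $G$ is $\delta$-uniform, then $\FF(G)\le(1+\eps)\Delta$.
\end{enumerate}
\end{thm}

We write ``w.h.p.'' for ``with probability tending to 1 as $n\to\infty$.''

\begin{corollary}\label{examples}
W.h.p.\ $\FF(G)=(1+o(1))\Delta$ when $G$ is any of the following: $K_n$; $K_{n,n}$; the random graph $G(n,p)$ with $np=\omega(\ln n)$; a regular graph of degree $\Delta=\omega(\ln n)$ whose adjacency eigenvalues, apart from the largest, are $o(\Delta)$ in absolute value; a graph with $\Delta=\omega(\ln n)$ and degeneracy $o(\Delta)$, such as a forest or a planar graph.
\end{corollary}

For example, if the cells of an $n\times n$ array are filled in random order, each with the least positive integer missing from its row and column, then w.h.p.\ the largest entry is $(1+o(1))n$. We do not determine the best constant in the first statement of Theorem \ref{main}; it may be 1.

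Our estimates are \textit{self-correcting}: they hold whatever coloring has been produced so far, so we never need to follow the sets of free colors. Several of the ingredients are known. Continuous arrival times were used for random greedy packing by Spencer \cite{Spencer}, and drift bounds for exponential potentials are classical (see Hajek \cite{Hajek}). The fact that deleting a vertex changes a greedy matching along a single alternating path is familiar from online matching \cite{BM}. For uniform graphs we use a sum of reciprocal degrees, as in the Caro--Wei bound (see \cite{AS}); its role resembles that of the local pooling condition of Dimakis and Walrand \cite{DW} for greedy scheduling.

The proof occupies four sections. In Section \ref{prelim} we expose the coloring one color class at a time, which gives a Markov chain on the ``release times'' of the uncolored edges, and we attach a potential to this chain. In Section \ref{first} we use a quadratic potential to handle arbitrary graphs. In Section \ref{second} we use a piecewise linear potential to handle graphs with no dense subgraph. In Section \ref{final} we treat uniform graphs. There we show that new colors can be opened too quickly only if they are used on few edges, in which case the result of Section \ref{second} applies and slows them down.

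\section{Preliminaries}\label{prelim}

Throughout, the vertex set has size $n$, which may be assumed large in terms of $\eps$. We write $x_+=\max\{x,0\}$, and we ignore events of probability zero, such as ties between continuous random variables. We begin by checking the examples.

\begin{proof}[Proof of Corollary \ref{examples} from Theorem \ref{main}]
A graph of degeneracy $k$ has $e(P)\le k|P|$. A balanced complete bipartite graph is $0$-uniform, since a leave has equally many vertices on the two sides. In the other cases the adjacency matrix is within $o(\Delta)$, in operator norm, of the matrix with all entries $\Delta/n$; for $G(n,p)$ this holds w.h.p.\ by Chernoff's bound and the matrix Bernstein inequality \cite{Tropp}. Hence $|e(P,U)-\Delta|P||U|/n|\le o(\Delta)\sqrt{|P||U|}$ for all $P$ and $U$, which gives (\ref{uniform}) with $\delta=o(1)$.
\end{proof}

Fix a real number $D\ge1$ and put $\rho=1/D$. A \textit{state} is a graph $\Gamma$ of maximum degree at most $D$, together with a \textit{release time} $T_{uv}\in[0,\infty)$ for each edge. Given a state, the \textit{clock} $t_{uv}$ is $T_{uv}$ plus an exponential random variable of rate $\rho$, independently for each edge. We run first-fit in increasing order of the clocks, and define
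$$X(\tau):=\text{the largest color of an edge with clock at most $\tau$ (or 0 if there is none)}.$$

The edges of color $c$ form the greedy matching among the edges which did not receive a smaller color. Let $S^{(c)}_v$ be the clock of the edge of color $c$ at $v$, or $\infty$ if there is no such edge. In the next Lemma we also allow some colors to be forbidden at some vertices from the outset, and we put $S_v^{(c)}=0$ if $c$ is forbidden at $v$.

\begin{lem}\label{expose}
Conditional on the color classes $1,\dots,c$ and on the clocks of their edges, the clocks of the remaining edges are those of a state with release times
\begin{equation}\label{release}
T^{(c)}_{uv}=\max\Big\{T_{uv},\ \max_{j\le c}\min\{S_u^{(j)},S_v^{(j)}\}\Big\}.
\end{equation}
If no color above $c$ is forbidden, then the color of each remaining edge is $c$ plus its first-fit color in this new state.
\end{lem}

\begin{proof}
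Fix a matching on whose vertices color 1 is allowed, and fix the clocks of its edges; these data determine the values $S_v^{(1)}$. This matching is the first color class if and only if every other edge satisfies $t_{uv}>\min\{S^{(1)}_u,S^{(1)}_v\}$. This is a separate condition on each of the other clocks, so the case $c=1$ follows because exponential variables are memoryless. Induction gives the general case. The last sentence follows from the definition of first-fit.
\end{proof}

Call a graph \textit{$\delta$-sparse} if $e(P)\le\delta D|P|$ for all $P$. We will prove the following version of Theorem \ref{main}, in which the release times are arbitrary.

\begin{thm}\label{states}
For every $\eps\in(0,1/10]$ there are $\delta\in(0,\eps)$ and $C$ such that the following hold for every state with $C\le D\le2n$ and every $\tau\in[0,2n]$.
\begin{enumerate}
\item $\PP[X(\tau)>(5/3+\eps)\tau+C\ln n]\le n^{-10}$.
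\item If $\Gamma$ is $\delta$-sparse, then $\PP[X(\tau)>(1+\eps)\tau+C\ln n]\le n^{-10}$.
\item Suppose that $\Gamma$ is a subgraph of a graph $\Gamma^*$ of maximum degree at most $D$ in which, for every set $P$ and every leave $U$,
\begin{equation}\label{host}
e(P,U)\ge\frac{D|P||U|}{n}-\delta Dn
\qquad\text{and}\qquad
e(P,P)\le\frac1\eps\Big(\frac{|P|}{n}+\delta\Big)D|P|.
\end{equation}
Then $\PP[X(\tau)>(1+3\eps)\tau+C\ln n]\le n^{-2}$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem \ref{main} from Theorem \ref{states}]
Assume $\eps\le1/10$. Let $\delta_0$ and $C_0$ be given by Theorem \ref{states}, put $\delta=\eps\delta_0$, and let $C$ be large. Generate the random order by giving the edges of $G$ independent exponential arrival times of rate 1. Let $k=\lceil\eps^{-1}\ln(1/\eps)\rceil$. For $0\le i\le k$, let $G_i$ consist of the edges which arrive after time $i\eps$, and put $D_i=(1+\delta)e^{-i\eps}\Delta$. Thus $D_i\ge\eps\Delta$ for $i<k$, and $\eps\Delta/2\le D_k\le2\eps\Delta$.

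By Hoeffding's inequality, with probability at least $1-n^{-2}$ every $G_i$ has maximum degree at most $D_i$ and satisfies
$$e_{G_i}(P,U)\ge e^{-i\eps}e_G(P,U)-\delta D_in\qquad\text{for all $P$ and $U$}.$$
Indeed, each degree bound fails with probability $\exp\{-\Omega(\delta^2\eps^2\Delta)\}$, and each of the $4^n$ displayed bounds fails with probability $\exp\{-\Omega(\delta^2\eps^2\Delta n)\}$. Suppose that $G_i$ has these properties and $i<k$. Under the hypothesis of the second statement, $G_i$ is $\delta_0$-sparse for $D=D_i$. Under that of the third, $G_i$ satisfies (\ref{host}) with $D_i$ and $\delta_0$, since $3\delta\le\delta_0$.

Let $c_i$ be the largest color used by time $i\eps$, and condition on the history up to that time. Subtract $i\eps$ from the arrival times in $G_i$ and multiply by $D_i$. The results are the clocks of a state with all release times 0, in which some colors up to $c_i$ are forbidden. Apply Lemma \ref{expose} with $c=c_i$, and then Theorem \ref{states} with $\tau=\eps D_i$ (and $\Gamma^*=G_i$). With conditional probability at least $1-n^{-2}$,
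$$c_{i+1}-c_i\le(\sigma+3\eps)\eps D_i+C_0\ln n,$$
where $\sigma=5/3$ for the first statement and $\sigma=1$ for the others. The edges of $G_k$ raise the largest color by at most $2D_k$. Since $\sum_i\eps D_i\le(1+\eps)^2\Delta$, with probability at least $1-(k+1)n^{-2}\ge1-1/n$ we have
$$\FF(G)\le(\sigma+3\eps)(1+\eps)^2\Delta+4\eps\Delta+kC_0\ln n=(\sigma+O(\eps))\Delta.$$
The implied constant is absolute, so rescaling $\eps$ finishes the proof.
\end{proof}

Next we record three standard martingale facts about point processes (see \cite{Bremaud}). Suppose that for each edge we have a bounded predictable process $H_{uv}(t)$; in our applications, $H_{uv}(t)$ is determined by the clocks which ring strictly before $t$. For fixed $\theta$, define a sum and its \textit{compensator} by
$$Y=\sum_{uv}H_{uv}(t_{uv})\one[t_{uv}\le\theta],\qquad
\widetilde Y=\rho\sum_{uv}\int_0^\theta H_{uv}(t)\one[T_{uv}\le t\le t_{uv}]\,dt.$$
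Then
\begin{equation}\label{moments}
\EE Y=\EE\widetilde Y\qquad\text{and}\qquad
\EE(Y-\widetilde Y)^2=\EE\sum_{uv}H_{uv}(t_{uv})^2\one[t_{uv}\le\theta].
\end{equation}
If each $H_{uv}$ takes values in $\{0,1\}$, then $\EE\exp\{aY-(e^a-1)\widetilde Y\}\le1$, and hence
\begin{equation}\label{tail}
\PP[Y\ge(1+a)\widetilde Y+x]\le e^{-ax}\qquad\text{for $0<a\le1$ and $x\ge0$}.
\end{equation}

Finally, we describe the effect of removing one color class from a state. Write $S_v=S_v^{(1)}$. We say that $v$ \textit{dies} at time $S_v$ and is \textit{alive} before then. For $\theta\ge0$, define
\begin{align*}
\ell_v(\theta)&:=\rho\,|\{u:\ uv\in\Gamma,\ T_{uv}\le\theta\}|,\\
\lambda_v(\theta)&:=\rho\,|\{u:\ uv\in\Gamma,\ T_{uv}\le\theta<\min\{S_u,S_v\}\}|.
\end{align*}
Then $0\le\lambda_v\le\ell_v\le1$, and $\lambda_v(\theta)$ is the rate at which $v$ dies at time $\theta$. Let $\varphi:[0,1]\to[0,2]$ be a Lipschitz function with $\varphi(0)=0$, all of whose difference quotients are at least some $\kappa>0$. Define
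\begin{gather*}
F(\theta):=\sum_v\varphi(\ell_v(\theta)),\qquad A(\theta):=\sum_v\lambda_v(\theta),\\
R(\theta):=\int_0^\theta\sum_v\big[\varphi(\ell_v(t))-\varphi(\ell_v(t)-\lambda_v(t))\big]\,dt.
\end{gather*}
Note that $F$ is determined by the state, while $A$ and $R$ are random.

\begin{lem}\label{potential}
Let $D\le2n$, and let $\mathcal G$ be a class of graphs which is closed under deleting edges. Suppose that $\sigma,K\ge1$, and that every state whose graph lies in $\mathcal G$ satisfies
\begin{equation}\label{drift}
F(\theta)\le\sigma\,\EE R(\theta)+K\,\EE A(\theta)\qquad\text{for all $\theta\ge0$}.
\end{equation}
Then for each $\eps>0$ there is $C=C(\eps,\kappa,\sigma,K)$ such that, for all such states and all $\tau\ge0$,
$$\PP[X(\tau)>(\sigma+\eps)\tau+C\ln n]\le n^{-10}.$$
\end{lem}

\begin{proof}
Put $\gamma=\eps\kappa/K$, and define the potential of a state to be $\Psi=\int_0^\infty F(\theta)e^{-\gamma\theta}\,d\theta$. Let $\Psi_c$ be the potential of the state given by Lemma \ref{expose} after $c$ colors. Updating the release times by (\ref{release}) with $c=1$ replaces $\ell_v(\theta)$ by $\ell_v(\theta)-\lambda_v(\theta)$, and deleting the edges of color 1 can only lower it further. Therefore
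$$\Psi_0-\Psi_1\ge Q:=\int_0^\infty R'(\theta)e^{-\gamma\theta}\,d\theta=\gamma\int_0^\infty R(\theta)e^{-\gamma\theta}\,d\theta.$$
Since $R'\ge\kappa A$ almost everywhere, integrating (\ref{drift}) gives
$$\Psi_0\le\Big(\frac\sigma\gamma+\frac K\kappa\Big)\EE Q=\frac{\sigma+\eps}{\gamma}\,\EE Q.$$
Hence $\EE\Psi_1\le e^{-\gamma/(\sigma+\eps)}\Psi_0$. By Lemma \ref{expose} we may iterate, and so $\EE\Psi_c\le(2n/\gamma)e^{-\gamma c/(\sigma+\eps)}$.

If $X(\tau)>c$, then an edge with release time at most $\tau$ remains after $c$ colors, which forces $\Psi_c\ge\kappa\rho e^{-\gamma\tau}/\gamma$. By Markov's inequality,
$$\PP[X(\tau)>c]\le\frac{4n^2}{\kappa}\exp\Big\{\gamma\tau-\frac{\gamma c}{\sigma+\eps}\Big\}.$$
Take $c=\lfloor(\sigma+\eps)\tau+C\ln n\rfloor$ with $C$ large.
\end{proof}

In Sections \ref{first} and \ref{second} we verify (\ref{drift}) for a fixed state and a fixed $\theta$, using the following notation. We drop $\theta$ from $F,A,R$, and $\ell_v$. We discard the edges with $T_{uv}>\theta$, which have no effect up to time $\theta$; thus $v$ has $D\ell_v$ neighbors. Let $B$ be the set of vertices which die by time $\theta$, and let $I$ be its complement. Let $b_v$ be $\rho$ times the number of neighbors of $v$ in $I$. Counting edges gives
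\begin{equation}\label{count}
\rho\,e(B)=\frac12\sum_{v\in B}(\ell_v-b_v)\qquad\text{and}\qquad\sum_{v\in I}\ell_v=A+\sum_{v\in B}b_v.
\end{equation}
For $v\in B$, with $u$ ranging over the neighbors of $v$, put
\begin{gather*}
p_v=\rho\,|\{u:S_u<S_v\}|,\qquad q_v=\rho\,|\{u:T_{uv}<S_v\le S_u\}|,\\
g_v=\frac{\varphi(\ell_v(S_v))-\varphi(\ell_v(S_v)-q_v)}{q_v}.
\end{gather*}
Here $q_v$ is the value of $\lambda_v$ just before $v$ dies, so $R$ is the compensator of $\sum_{v\in B}g_v$. By (\ref{moments}) and the definitions,
\begin{equation}\label{reward}
\EE R=\EE\sum_{v\in B}g_v,\qquad \ell_v(S_v)\le p_v+q_v,\qquad\sum_{v\in B}p_v\le\rho\,e(B).
\end{equation}

\section{First case: arbitrary graphs}\label{first}

In this section we take $\varphi(\ell)=\ell-\ell^2/3$, so that $\kappa=1/3$. We prove the following:

\begin{thm}\label{general}
Every state satisfies $(1-3\sqrt\rho\,)F\le(5/3+5\rho)\,\EE R+6\,\EE A$.
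\end{thm}

For large $D$ this is (\ref{drift}) with $\sigma=5/3+\eps/2$ and $K=7$. Lemma \ref{potential}, applied with $\eps/2$, then gives the first statement of Theorem \ref{states}.

We start by splitting $5\sum_{v\in B}g_v-3F$ into contributions from single vertices. For $u\in I$, let $x_u$ be $\rho$ times the number of neighbors $v$ with $T_{uv}<S_v\le\theta$. An edge inside $B$ is counted at most once in $\sum_{v\in B}q_v$, unless it has color 1, in which case it is counted twice. Hence
$$\sum_{v\in B}q_v\le\rho\,e(B)+\frac{\rho|B|}2+\sum_{u\in I}x_u.$$
Also $g_v=1-\frac23\ell_v(S_v)+\frac13q_v\ge1-\frac23p_v-\frac13q_v$. By (\ref{count}) and (\ref{reward}),
\begin{align*}
\sum_{v\in B}g_v&\ge\sum_{v\in B}\Big(1-\rho-\frac{\ell_v-b_v}{2}\Big)-\frac13\sum_{u\in I}x_u,\\
F&=\sum_{v\in B}\Big(\ell_v-\frac{\ell_v^2}3+b_v\Big)+A-\frac13\sum_{u\in I}\ell_u^2.
\end{align*}
Now put $\psi(\ell)=5-\frac{11}2\ell+\ell^2$ and define
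$$\xi_u:=\begin{cases}\psi(\ell_u)-\frac12b_u,&u\in B,\\[1mm] \ell_u^2-\frac53x_u,&u\in I.\end{cases}$$
Combining the two lines above, we get
\begin{equation}\label{split}
5\sum_{v\in B}g_v-3F\ge\sum_u\xi_u-5\rho|B|-3A.
\end{equation}
Only vertices which survive can have $\xi_u<0$, because
\begin{equation}\label{positive}
\psi(\ell)-b/2\ge(1-\ell)(5-\ell)\ge0\qquad\text{for }0\le b\le\ell\le1.
\end{equation}
A survivor with large $x_u$ had many chances to die, and the outcomes in which it does die will pay for those in which it survives. We need one numerical inequality to make this precise.

\begin{lem}\label{numeric}
If $0\le y\le1$ and $1/2\le\ell\le1$, then $\frac53y-\ell^2\le(e^y-1)\big(\psi(\ell)-\frac1{18}\big)$.
\end{lem}

\begin{proof}
Let $z=1-\ell$. Then $1-\ell^2=z(2-z)$ is at most both $3/4$ and $2z$, so it is at most $\frac34(1-y)+2zy$. Also,
$$\frac49\Big(y+\frac{y^2}2\Big)-\frac53y+1=\frac{(1-y)(9-2y)}9\ge\frac34(1-y).$$
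Hence $\frac53y-\ell^2\le\frac49(y+y^2/2)+2zy\le(e^y-1)(\frac49+2z)$. Finally, $\psi(\ell)-\frac1{18}=\frac49+\frac72z+z^2$.
\end{proof}

\begin{lem}\label{vertex}
If $\ell_u\le1/2$, then $\EE\xi_u\ge0$. If $\ell_u>1/2$, then $\EE\xi_u\ge-15\,\EE\lambda_u(\theta)-3\sqrt\rho$.
\end{lem}

\begin{proof}
First suppose that $\ell_u\le1/2$. Consider $\rho$ times the number of neighbors $v$ with $T_{uv}<S_v\le\theta$ and $S_v<S_u$. This equals $x_u$ when $u\in I$. Every vertex dies at rate at most 1, so its compensator is at most $\int_0^\theta\lambda_u(t)\,dt$. By (\ref{moments}),
$$\EE\big[x_u\one[u\in I]\big]\le\EE\int_0^\theta\lambda_u(t)\,dt=\PP[u\in B].$$
By (\ref{positive}), $\xi_u\ge9/4>5/3$ when $u\in B$, and the first claim follows.

Now suppose that $\ell=\ell_u>1/2$. Run the greedy matching with the same clocks, but with $u$ unavailable from the start. Let $\widehat S_v$ be the death times in this second process. With $v$ ranging over the neighbors of $u$, put
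$$\widehat b=\rho\,|\{v:\widehat S_v>\theta\}|,\qquad
\widehat x=\rho\,|\{v:T_{uv}<\widehat S_v\le\theta\}|,\qquad
\Lambda=\rho\sum_v\big(\min\{\widehat S_v,\theta\}-T_{uv}\big)_+.$$
These depend only on the $\sigma$-algebra $\mathcal F$ generated by the clocks of the edges not containing $u$. We make three observations.

\begin{enumerate}
\item The two matchings agree until $u$ dies in the first process. Hence $u\in I$ if and only if $t_{uv}>\min\{\widehat S_v,\theta\}$ for every neighbor $v$, so
$$\pi:=\PP[u\in I\mid\mathcal F]=e^{-\Lambda}.$$
When $u\in I$ we have $x_u=\widehat x$ and $\lambda_u(\theta)=\widehat b$. In particular, $\EE\lambda_u(\theta)=\EE[\pi\widehat b\,]$.

\item At all times, the sets of available vertices in the two processes differ in exactly one vertex. This is true initially, and an edge accepted by both processes or by neither does not alter the difference. An edge accepted by just one process joins the exceptional vertex to a vertex available in both, and the latter then becomes the only exceptional vertex. Hence $b_u\le\widehat b+\rho$.

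\item Vertices die at rate at most 1 in the second process, so the compensator of $\widehat x$ is at most $\Lambda$. Each ring of a clock contributes at most $2\rho$ to $\widehat x$, and $\widehat x\le1$. By the second identity in (\ref{moments}), $\EE(\widehat x-\Lambda)_+\le\sqrt{2\rho}$.
\end{enumerate}

Let $y=\min\{\widehat x,\Lambda\}$. By the first two observations,
$$\EE[\xi_u\mid\mathcal F]\ge\Big[(1-\pi)\big(\psi(\ell)-\tfrac12\widehat b\,\big)-\pi\big(\tfrac53y-\ell^2\big)\Big]-\frac\rho2-\frac53(\widehat x-\Lambda)_+.$$
If $\widehat b\le1/9$, the expression in square brackets is nonnegative by Lemma \ref{numeric}, since $\pi(e^y-1)\le1-\pi$. If $\widehat b>1/9$, it is at least $-\frac53\pi\ge-15\pi\widehat b$ by (\ref{positive}). Taking expectations and using $\rho/2+\frac53\sqrt{2\rho}\le3\sqrt\rho$ gives the second claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
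Since $\varphi(1/2)>1/3$, at most $3F$ vertices have $\ell_u>1/2$. Since $g_v\ge1/3$, we have $\EE|B|\le3\,\EE R$. Taking expectations in (\ref{split}) and applying Lemma \ref{vertex},
$$5\,\EE R-3F\ge-18\,\EE A-9\sqrt\rho\,F-15\rho\,\EE R.$$
Dividing by 3 gives the result.
\end{proof}

\section{Second case: sparse graphs}\label{second}

In this section we take $\varphi(\ell)=\min\{\ell,\kappa\}+\kappa\ell$, where $0<\kappa\le1/20$. We prove the following:

\begin{thm}\label{sparse}
Every state whose graph is $\kappa^3$-sparse satisfies $(1-10\kappa)F\le(1+18\kappa)\,\EE R+2\,\EE A$.
\end{thm}

For small $\kappa$ this is (\ref{drift}) with $\sigma=1+\eps/2$ and $K=4$. Sparseness is preserved by deleting edges, so Lemma \ref{potential} gives the second statement of Theorem \ref{states} with $\delta=\kappa^3$.

Let $W=\{v:\ell_v>\kappa\}$. This set is determined by the state, and $\kappa|W|\le F$. The next Lemma says that nearly every death in $W$ contributes 1 to $\sum_v g_v$, either through the dying vertex or through its partner.

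\begin{lem}\label{heavy}
If $\Gamma$ is $\kappa^3$-sparse, then $\EE|B\setminus W|\le\EE R$ and
$$\EE|B\cap W|\le\EE R+2\kappa^2\,\EE|B|+4\kappa F.$$
\end{lem}

\begin{proof}
Call $v\in B$ \textit{early} if $\ell_v(S_v)\le\kappa$. An early vertex has $g_v\ge1$, so the expected number of early vertices is at most $\EE R$. Every vertex of $B\setminus W$ is early, which proves the first inequality.

By (\ref{reward}), every $v\in B\cap W$ is of at least one of the following kinds.
\begin{enumerate}
\item The vertex $v$ is early, or is matched to a vertex outside $W$. There are at most as many of these as there are early vertices in $B\cap W$ and $B\setminus W$ together.

\item We have $p_v>\kappa/2$. Since $\sum_{v\in B}p_v\le\rho\,e(B)\le\kappa^3|B|$, there are at most $2\kappa^2|B|$ of these.

\item We have $q_v>\kappa/2$, and $v$ is matched to a vertex of $W$. Let $d_W(v)$ be the number of neighbors of $v$ in $W$. At time $t$, the vertex $v$ dies in this manner at rate at most
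$$\rho\,d_W(v)\one[\lambda_v(t)>\kappa/2]\le\frac{2\rho\,d_W(v)}{\kappa}\,\lambda_v(t).$$
As $\EE\int_0^\theta\lambda_v(t)\,dt=\PP[v\in B]\le1$, the expected number of these is at most
$$\frac{4\rho\,e(W)}\kappa\le4\kappa^2|W|\le4\kappa F.$$
\end{enumerate}
Adding the three bounds gives the second inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sparse}]
Adding the inequalities of Lemma \ref{heavy} and using $\kappa\le1/20$ gives $\EE|B|\le3\,\EE R+F$. We have $\varphi(\ell)\le2\kappa$ and $\varphi(\ell)\le(1+\kappa)\ell$. Applying the first bound on $B$, the second on $I$, and then (\ref{count}), we get
$$F\le2\kappa|B|+(1+\kappa)\Big(A+\sum_{v\in B}\ell_v\Big)\le|B\cap W|+5\kappa|B|+2A.$$
Therefore, by Lemma \ref{heavy},
$$F\le\EE R+6\kappa\,\EE|B|+4\kappa F+2\,\EE A\le(1+18\kappa)\,\EE R+10\kappa F+2\,\EE A,$$
as required.
\end{proof}

\section{Final case: uniform graphs}\label{final}

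It remains to prove the third statement of Theorem \ref{states}. We return to a whole state, with all of its edges and colors. Let $\delta_1$ and $C_1$ be the constants given by the second statement for $\eps/4$, and put
$$\beta=\frac{\eps^2\delta_1^2}{54},\qquad\eta=\frac{\eps^2\beta}8,\qquad\delta=\eta^3,\qquad M=\lceil\eta^{-2}\rceil,\qquad L=\lceil C_2\ln n\rceil,$$
where $C_2$ is large in terms of all the preceding constants. Let $J$ be the least multiple of $M^M$ such that $(1-\eps)^2JL>\tau$. Then
\begin{equation}\label{JL}
JL\le(1+3\eps)\tau+M^ML\le3n.
\end{equation}

We divide the colors into \textit{blocks}, where block $j$ consists of the colors $(j-1)L+1,\dots,jL$. Put $\theta_0=0$, and for $1\le j\le J$ define
$$\theta_j:=\min\big\{\theta_{j-1}+(1-\eps)L,\ \inf\{t:X(t)>jL\}\big\}.$$
\textit{Phase} $j$ is the time interval $[\theta_{j-1},\theta_j)$. Thus no color of block $j$ is used before phase $j$. We call the phase \textit{short} if its length is less than $(1-\eps)L$; in that case $X(\theta_j)>jL$. We will show that few phases are short.

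For $0\le i\le M$, partition the indices $1,\dots,J$ into consecutive runs of length $M^i$, called \textit{$i$-groups}. An $i$-group owns the $L_i:=M^iL$ colors of its blocks, and it owns the union of its phases, which is a time interval of length at most $(1-\eps)L_i$. An edge is \textit{$i$-current} if its clock and its color are owned by the same $i$-group. Let $Z_i$ be the number of $i$-current edges. The partitions are nested and each color class is a matching, so
\begin{equation}\label{nested}
Z_0\le Z_1\le\dots\le Z_M\le nJL/2.
\end{equation}

\begin{lem}\label{few}
With probability at least $1-n^{-3}$, we have $Z_0\le8\eta nJL/\eps$.
\end{lem}

\begin{proof}
For a color $c$, let $U_c(t)$ be the set of vertices which have not received color $c$ strictly before time $t$, and put $U_0(t)=\emptyset$. Let $d(v,U)$ be $\rho$ times the number of neighbors of $v$ in $U$ in the graph $\Gamma^*$. Let $Y_{v,c}(s,t)$ be the number of edges $uv$ with $t_{uv}\in[s,t)$ and $u\notin U_c(t_{uv})$. Its compensator is at most $\int_s^t(1-d(v,U_c(t')))\,dt'$.

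Apply (\ref{tail}) with $a=\eta/2$ and $x=20\eta^{-1}\ln n$, for all $v$, all $0\le c\le JL$, and all integers $0\le s<t\le JL$. By (\ref{JL}) there are $O(n^4)$ choices, each failing with probability at most $n^{-10}$. We round real endpoints outward and use the fact that $U_c(t)$ decreases with $t$. It follows that, with probability at least $1-n^{-3}$,
\begin{equation}\label{arrivals}
Y_{v,c}(s,t)\le(1-\eps)L_i\big(1-d(v,U_c(t))\big)+\eta L_i
\end{equation}
for all $v$, $c$, and $i$, whenever $[s,t)$ is the time interval of an $i$-group. The rest of the proof is deterministic given (\ref{arrivals}).

By (\ref{nested}), we may choose $i<M$ with $Z_{i+1}-Z_i\le nJL/(2M)$. Consider an $(i+1)$-group, and number its $i$-groups $1,\dots,M$. For each of its colors $c$, let $U_c$ be the value of $U_c(t)$ at the end of its time interval. For each vertex $v$ and each $1\le k\le M$, define:
\begin{itemize}
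\item $a_{v,k}L_i:=$ the number of colors $c$ of group $k$ with $v\in U_c$;
\item $z_{v,k}L_i:=$ the number of edges at $v$ with color and clock in group $k$;
\item $r_{v,k}L_i:=$ the number of edges at $v$ with color in group $k$ and clock in groups $k+1,\dots,M$;
\item $w_{v,k}:=$ the maximum of $d(v,U_c)$ over the colors $c$ of groups $1,\dots,k$ with $v\in U_c$.
\end{itemize}
An empty maximum is 0; in particular $w_{v,0}=0$. Put $h_{v,k}=w_{v,k}-w_{v,k-1}\ge0$. Let $\langle\cdot\rangle$ denote the average over $v$, over $k$, and over all $(i+1)$-groups. Dropping the subscripts, we have
\begin{equation}\label{averages}
a+z+r=1,\qquad\langle z\rangle=\frac{2Z_i}{nJL},\qquad\langle r\rangle=\frac{2(Z_{i+1}-Z_i)}{nJL}\le\eta^2,\qquad\langle h\rangle\le\frac1M\le\eta^2.
\end{equation}

We now compare $a$ and $w$ in two ways. First, suppose that $v\in U_c$ for a color $c$ of groups $1,\dots,k-1$. If an edge $uv$ has its clock and color in group $k$, then first-fit passed over $c$ although $v$ was missing it, so $u$ already had color $c$. We apply (\ref{arrivals}) with the color attaining $w_{v,k-1}$, or with $c=0$ if there is none. This gives $z\le(1-\eps)(1-w+h)+\eta$, and so
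\begin{equation}\label{lower}
a\ge w+\eps(1-w)-h-r-\eta.
\end{equation}

Second, fix a color $c$ and let $f=|U_c|/n$. The set $U_c$ is a leave of $\Gamma^*$. The first inequality of (\ref{host}), with $P=\{v:d(v,U_c)<f\}$, gives $\sum_v(f-d(v,U_c))_+\le\delta n$. Hence
$$\sum_{v\in U_c}\frac1{d(v,U_c)+\eta}\le\sum_{v\in U_c}\Big(\frac1{f+\eta}+\frac{(f-d(v,U_c))_+}{\eta^2}\Big)\le(1+\eta)n.$$
If $c$ belongs to group $k$ and $v\in U_c$, then $w_{v,k}\ge d(v,U_c)$. Averaging over the colors therefore gives
\begin{equation}\label{upper}
\Big\langle\frac a{w+\eta}\Big\rangle\le1+\eta.
\end{equation}

To combine these, we use the inequality
$$\frac{\eps(1-w)-2\eta}{w+\eta}\ge\frac\eps2(1-w)-4\eta\qquad\text{for }0\le w\le1.$$
For $w\ge1/2$ this holds because $1/2\le w+\eta\le2$. For $w<1/2$ it holds because the numerator is nonnegative and the denominator is at most 2. By (\ref{averages}), (\ref{lower}), and (\ref{upper}),
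$$\eta\ge\Big\langle\frac{a-w-\eta}{w+\eta}\Big\rangle\ge\frac\eps2\langle1-w\rangle-4\eta-\frac{\langle h+r\rangle}\eta\ge\frac\eps2\langle1-w\rangle-6\eta.$$
Thus $\langle1-w\rangle\le14\eta/\eps$, and $\langle z\rangle\le\langle1-w\rangle+\langle h\rangle+\eta\le16\eta/\eps$. Since $Z_0\le Z_i$, the Lemma follows.
\end{proof}

Next we use the result of Section \ref{second} to show that every short phase contributes many edges to $Z_0$.

\begin{lem}\label{short}
With probability at least $1-n^{-3}$, at least $\beta nL$ edges which are $0$-current arrive during each short phase.
\end{lem}

\begin{proof}
Let $m=\lceil\eps L/4\rceil$. Fix $j\le J$ and integers $0\le s<t\le JL$ with $t-s\le(1-\eps)L+2$, and put $c=(j-1)L+m$. Let $\Gamma_{j,t}$ consist of the edges which have color greater than $c$ and satisfy $T^{(c)}_{uv}\le t$. Let $\mathcal E_{j,s,t}$ be the event that
\begin{enumerate}
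\item[(i)] $\Gamma_{j,t}$ is $\delta_1$-sparse,
\item[(ii)] every edge of color greater than $c$ has clock at least $s$, and
\item[(iii)] $X(t)>jL$.
\end{enumerate}
Condition on the first $c$ color classes and their clocks, which determine $\Gamma_{j,t}$, and suppose that (i) holds. Condition further on (ii). By Lemma \ref{expose} and the memoryless property, the numbers $t_{uv}-s$ for $uv\in\Gamma_{j,t}$ are now the clocks of a state with release times $(T^{(c)}_{uv}-s)_+$. The other remaining edges have clocks greater than $t$, so they do not affect $X(t)$. Since $C_2$ is large,
$$c+(1+\eps/4)(t-s)+C_1\ln n\le jL-\eps L/2+4+C_1\ln n\le jL.$$
Hence $\PP[\mathcal E_{j,s,t}]\le n^{-10}$ by the second statement of Theorem \ref{states}. There are $O(n^3)$ such events.

The number of clocks in a given unit interval is a sum of independent indicators with total mean at most $n/2$, so it exceeds $n$ with probability at most $e^{-n/6}$. Thus, with probability at least $1-n^{-3}$, no event $\mathcal E_{j,s,t}$ occurs, and for each integer $t\le JL$ at most $n$ clocks lie in $[t-1,t]$. We assume this from now on.

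Suppose that phase $j$ is short and that fewer than $\beta nL$ of its edges are $0$-current. Take $s=\lfloor\theta_{j-1}\rfloor$ and $t=\lfloor\theta_j\rfloor+1$. Then (ii) and (iii) hold, and we will reach a contradiction by proving (i).

By time $t$, at most $\beta nL+n$ edges have a color of block $j$. Hence, for one of the first $m$ colors of this block, the set $V_1$ of vertices which have received that color by time $t$ satisfies
$$|V_1|\le\frac{2(\beta L+1)n}{m}\le\frac{9\beta n}\eps.$$
By (\ref{release}), every edge of $\Gamma_{j,t}$ meets $V_1$. Let $V_2$ consist of $V_1$ and all vertices of degree greater than $\delta_1D/2$ in $\Gamma_{j,t}$. At most $D|V_1|$ edges leave $V_1$, so
$$|V_2|\le\Big(1+\frac2{\delta_1}\Big)|V_1|\le\frac{27\beta n}{\eps\delta_1}=\frac{\eps\delta_1n}2.$$
Now let $P$ be any vertex set. At most $\delta_1D|P|/2$ edges of $\Gamma_{j,t}$ inside $P$ have an endpoint outside $V_2$. By the second inequality of (\ref{host}), the number inside $P\cap V_2$ is at most
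$$\frac1{2\eps}\Big(\frac{\eps\delta_1}2+\delta\Big)D|P|\le\frac{\delta_1D|P|}2.$$
Hence $\Gamma_{j,t}$ is $\delta_1$-sparse, which is the desired contradiction.
\end{proof}

\begin{proof}[Proof of the third statement of Theorem \ref{states}]
With probability at least $1-n^{-2}$, the conclusions of Lemmas \ref{few} and \ref{short} both hold. The number of short phases is then at most
$$\frac{Z_0}{\beta nL}\le\frac{8\eta J}{\eps\beta}=\eps J.$$
All other phases have length $(1-\eps)L$, so $\theta_J\ge(1-\eps)^2JL>\tau$. No color above $JL$ is used before time $\theta_J$. By (\ref{JL}),
$$X(\tau)\le JL\le(1+3\eps)\tau+C\ln n$$
for a constant $C$ depending only on $\eps$. This completes the proof of Theorem \ref{states}, and hence of Theorem \ref{main}.
\end{proof}

\end{document}
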